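\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\varep}{\varepsilon}
\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Haagerup property for wreath products: a short proof]{A short proof of the Haagerup property for wreath products with Thompson's groups}
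\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brothier proved that if a discrete group $\Ga$ has the Haagerup property, then so does the wreath product $\oplus_{\Q_2}\Ga\rtimes V$, possibly twisted by an automorphism of $\Ga$, where Thompson's group $V$ acts on the dyadic rationals.
We give a short self-contained proof, based on counting dyadic intervals and on Schur's product theorem.
It also covers the Higman--Thompson groups and the associated groupoids.
\end{abstract}

\maketitle

\section{Introduction}

In 2003 Farley showed that Thompson's group $V$ acts properly by affine isometries on a Hilbert space \cite{Farley03}.
Hughes later recast the argument as a count of the balls of the Cantor space on which a given element fails to be a prefix replacement \cite{Hughes09}.
In this article we show that a variant of this count also controls the wreath products built from $V$.

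{\bf Haagerup property.}
A discrete group, countable or not, has the {\it Haagerup property} if the constant function $1$ is a pointwise limit of positive definite functions that vanish at infinity; see \cite{CCJJV01} for a general account.
The property passes to subgroups, but in general not to extensions.

{\bf Wreath products.}
For a group $H$ acting on a set $X$ we write $\Ga\wr_X H:=\oplus_X\Ga\rtimes H$, where $\oplus_X\Ga$ is the group of finitely supported maps $X\to\Ga$.
Suppose that $\Ga$ and $H$ have the Haagerup property.
By a theorem of Cornulier, Stalder and Valette, so does $\Ga\wr_XH$ when $X=H$ \cite{CSV12}.
Chifan and Ioana showed that this can fail for other $H$-sets \cite{ChifanIoana11}.

{\bf Wreath products using Thompson's groups.}
Let $\Q_2=\Z[1/2]\cap[0,1)$ and $\theta\in\Aut(\Ga)$.
The {\it twisted wreath product} $\Ga\wr^\theta_{\Q_2}V$ is the semidirect product $\oplus_{\Q_2}\Ga\rtimes V$ for the action
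$$(v\cdot a)(vx)=\theta^{\log_2 v'(x)}(a(x)),\qquad v\in V,\ a\in\oplus_{\Q_2}\Ga,\ x\in\Q_2,$$
where $v'$ is the right derivative.
Our aim is to reprove the main theorem of \cite{Brothier23}.

\begin{letterthm}[Brothier]\label{THA}
If $\Ga$ is a discrete group with the Haagerup property, then $\Ga\wr^\theta_{\Q_2}V$ has the Haagerup property for every $\theta\in\Aut(\Ga)$.
\end{letterthm}

The original proof, which is the only one we know of, realises this group as the group of fractions of a category of labelled forests and applies Jones' construction of unitary representations.
Its coefficients are sums over exponentially many states of a tree, and most of the work goes into proving that they decay.
The functions used below are given by a product formula, from which the decay is read off directly.

{\bf Proof of the main result.}
There are three steps.

Step one: for an element $g=(a,v)$ of an untwisted wreath product, call a standard dyadic interval $I$ {\it bad} if $v^{-1}$ does not map $I$ affinely onto a standard dyadic interval, or if $a$ is nontrivial at some {\it interior} point of $I$.
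A dyadic rational is interior to only finitely many standard dyadic intervals, so the number $N(g)$ of bad intervals of $g$ plus that of $g^{-1}$ is finite.
We show that $N(g)=|A\,\triangle\,gA|$ for a subset $A$ of a set on which the group acts, and that a bound on $N(g)$ leaves finitely many possibilities for $v$ and for the support of $a$.

Step two: if $0<\al<1$ and $\phi$ is a normalised positive definite function on $\Ga$ vanishing at infinity, then
$$g=(a,v)\longmapsto \al^{N(g)}\prod_{x\in\Q_2}\phi(a(x))$$
is positive definite and vanishes at infinity. This settles the untwisted case.

Step three: the twisted wreath product embeds in the untwisted wreath product $(\Ga\rtimes_\theta\Z)\wr_{\Q_2}V$, to which step two applies.

{\bf Earlier work.}
For trivial $\Ga$, step one is the argument of Farley and Hughes \cite{Farley03,Hughes09}; in particular the set $A$ is modelled on Hughes' zipper.
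The idea of locating the lamps by recording their restrictions to a family of subsets comes from the walls of Cornulier, Stalder and Valette \cite{CSV08,CSV12}, who likewise treat the values of the lamps by a separate term.
What we add is that the two ideas fit together on $\Q_2$ once the left endpoint of each interval is removed.
Related geometric constructions are Genevois' actions of picture products on quasi-median graphs \cite{Genevois17} and the actions of labelled Thompson groups on CAT(0) cube complexes of Wu, Wu, Zhao and Zhou \cite{WWZZ24}; we do not use them.

Step three rests on the fact that the logarithm of the slope agrees, outside a finite set, with the coboundary of the dyadic valuation.
Brothier used this fact to construct automorphisms of wreath products \cite{Brothier20}; here it serves to remove the twist.
We also need that $\Ga\rtimes_\theta\Z$ has the Haagerup property.
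This is a case of Jolissaint's theorem on extensions with amenable quotient \cite[Chapter 6]{CCJJV01}, and we include the few lines that prove it.

{\bf Higman--Thompson groups and groupoids.}
The argument is the same for the Higman--Thompson groups $V_{k,r}$, so we write it in that generality (Theorem \ref{theo:twisted}).
From this we deduce the groupoid version of Theorem \ref{THA}, also proved in \cite{Brothier23}.

\begin{letterthm}[Brothier]\label{THB}
Let $\Ga$ be a discrete group with the Haagerup property, $\theta:\Ga\to\Ga$ an injective morphism, and $k\geq2$.
Then the universal groupoid of the category $\cC(k,\theta,\Ga)$ of $\Ga$-labelled symmetric $k$-ary forests has the Haagerup property.
\end{letterthm}

Section \ref{sec:prelim} fixes notation.
Section \ref{sec:untwisted} contains steps one and two, and Section \ref{sec:twisted} contains step three and completes the proof of Theorem \ref{THA}.
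Section \ref{sec:groupoid} is only needed for Theorem \ref{THB}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Positive definite functions}
A function $\phi$ on a group is {\it positive definite} if every finite matrix $(\phi(g_i^{-1}g_j))_{i,j}$ is positive semidefinite.
It {\it vanishes at infinity} if $\{g:|\phi(g)|\geq\varep\}$ is finite for all $\varep>0$.
In the definition of the Haagerup property we may assume that the functions are {\it normalised}, meaning $\phi(e)=1$, and then $|\phi|\leq1$.
We use two elementary facts.
An entrywise product of positive semidefinite matrices is positive semidefinite (Schur's theorem).
A positive definite function on a subgroup remains positive definite when extended by zero, since the matrices become block diagonal along the cosets.

\subsection{Thompson's groups and standard intervals}
Fix $k\geq2$ and $r\geq1$; Theorem \ref{THA} is the case $k=2$, $r=1$. Put
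$$X:=\Z[1/k]\cap[0,r)\quad\text{and}\quad U:=\Z[1/k]\cap(0,1).$$

{\bf Standard intervals.}
A {\it standard interval} of {\it depth} $d(I)=n\geq0$ is an interval $I=[jk^{-n},(j+1)k^{-n})\subset[0,r)$ with $j\in\Z$.
We parametrise it by
$$f_I:[0,1)\to I,\quad y\mapsto (j+y)k^{-n},$$
and write $I^\circ:=f_I(U)$ for the set of points of $X\cap I$ other than the left endpoint.
For $x\in X$ let $\ell(x)$ be the least $n\geq0$ such that $k^nx\in\Z$.
If $y\in U$, then $k^{d(I)}f_I(y)$ is not an integer and is congruent to $y$ modulo $\Z$. Hence
\begin{equation}\label{eq:ell}
\ell(f_I(y))=d(I)+\ell(y)\quad\text{for all }y\in U.
\end{equation}
In particular, $x\in I^\circ$ implies $d(I)<\ell(x)$.

{\bf The group $V_{k,r}$.}
We say that a bijection $v$ of $[0,r)$ is {\it standard on $I$} if $v\circ f_I=f_J$ for some standard interval $J$.
It is then standard on every standard subinterval of $I$.
The group $V_{k,r}$ consists of the bijections that are standard on each piece of some finite partition of $[0,r)$ into standard intervals, and $V=V_{2,1}$; see \cite{CFP96,Higman74}.
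Its elements are right-continuous and preserve $X$.

For each $n$, only finitely many $v\in V_{k,r}$ are standard on all the intervals of depth $n$.
Indeed, such a $v$ is determined by the images of these intervals.
The images partition $[0,r)$ into $rk^n$ standard intervals, so they are the leaves of one of the finitely many $k$-ary forests with $r$ roots and $rk^n$ leaves.

{\bf Wreath products.}
Put $\de_v(x):=\log_kv'(x)\in\Z$, so that $\de_{vw}(x)=\de_v(wx)+\de_w(x)$.
For $\theta\in\Aut(\Ga)$, the group $\Ga\wr_X^\theta V_{k,r}$ is the set of pairs $(a,v)\in\oplus_X\Ga\times V_{k,r}$ with the product
$$(a,v)(b,w)=(a\,(v\cdot b),vw),\qquad (v\cdot b)(vx)=\theta^{\de_v(x)}(b(x)).$$
We omit $\theta$ when it is the identity.

\section{Haagerup property for untwisted wreath products}\label{sec:untwisted}

In this section $\La$ is a discrete group and $G:=\La\wr_XV_{k,r}$.

\subsection{Counting bad intervals}
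The group $G$ acts on $X\times\La$ by
$$(a,v)\cdot(x,\la):=(vx,\,a(vx)\la).$$
It therefore acts, by composition, on the set $\Omega$ of all maps $U\to X\times\La$.
Each standard interval $I$ defines an element
$$c_I\in\Omega,\qquad c_I(y):=(f_I(y),e),$$
and distinct intervals define distinct elements. We set
$$A:=\{c_I: I\text{ a standard interval}\}\quad\text{and}\quad N(g):=|A\,\triangle\,gA|\ \text{ for }g\in G.$$

\begin{proposition}\label{prop:count}
The number $N(g)$ is finite for every $g\in G$.
Moreover, if $g=(a,v)$ and $N(g)\leq n$, then $v$ belongs to a finite set depending only on $n$, and $a$ is supported in the finite set $k^{-n}\Z\cap[0,r)$.
\end{proposition}

\begin{proof}
Let $g=(a,v)$. Call a standard interval $I$ {\it good} if $v^{-1}$ is standard on $I$ and $a$ is trivial on $I^\circ$, and {\it bad} otherwise. We have
$$(g^{-1}c_I)(y)=\big(v^{-1}(f_I(y)),\ a(f_I(y))^{-1}\big)\quad\text{for }y\in U.$$
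By right-continuity, $v^{-1}\circ f_I$ and $f_J$ are equal as soon as they agree on $U$.
Hence $g^{-1}c_I\in A$ if and only if $I$ is good. In other words,
$$A\setminus gA=\{c_I: I\text{ is bad}\}.$$

Every interval of large enough depth is good: it lies in a piece of a partition on whose pieces $v^{-1}$ is standard, and by \eqref{eq:ell} the set $I^\circ$ misses the finite support of $a$.
So $A\setminus gA$ is finite.
The same holds for $gA\setminus A=g(A\setminus g^{-1}A)$, and thus $N(g)<\infty$.

Standard subintervals of a good interval are good.
So if some interval of depth $n$ is bad, then the $n+1$ standard intervals containing it are bad, and $N(g)>n$.
Consequently, if $N(g)\leq n$, then all the intervals of depth $n$ are good.
This means that $v^{-1}$ is standard on all of them, which leaves finitely many possibilities for $v$, and that $a$ is supported on their left endpoints.
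\end{proof}

\subsection{The positive definite functions}

\begin{theorem}\label{theo:untwisted}
If $\La$ has the Haagerup property, then so does $G=\La\wr_XV_{k,r}$.
\end{theorem}

\begin{proof}
Let $0<\al<1$ and let $\phi$ be a normalised positive definite function on $\La$ that vanishes at infinity. Define
$$\varphi_{\al,\phi}:G\to\C,\qquad g=(a,v)\mapsto\al^{N(g)}\prod_{x\in X}\phi(a(x)).$$
For fixed $g$ this is a finite product, so $\varphi_{\al,\phi}\to1$ pointwise as $\al\to1$ and $\phi\to1$ pointwise.

{\bf The function is positive definite.}
For $g=(a,v)$ and $h=(b,w)$ we have $g^{-1}h=(v^{-1}\cdot(a^{-1}b),v^{-1}w)$ and $N(g^{-1}h)=|gA\,\triangle\,hA|$. Therefore
$$\varphi_{\al,\phi}(g^{-1}h)=\prod_{c\in\Omega}\al^{|1_{gA}(c)-1_{hA}(c)|}\ \prod_{x\in X}\phi\big(a(x)^{-1}b(x)\big).$$
Let $g,h$ range over a finite subset of $G$.
Then all but finitely many of the factors are identically $1$.
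Each factor is a positive semidefinite matrix in $(g,h)$, because $\left(\begin{smallmatrix}1&\al\\ \al&1\end{smallmatrix}\right)$ is positive semidefinite and $\phi$ is positive definite.
By Schur's theorem the product is positive semidefinite.

{\bf The function vanishes at infinity.}
Suppose that $|\varphi_{\al,\phi}(g)|\geq\varep>0$ with $g=(a,v)$.
All the factors have modulus at most $1$, so $\al^{N(g)}\geq\varep$ and $|\phi(a(x))|\geq\varep$ for every $x$.
By Proposition \ref{prop:count}, the first inequality confines $v$ and the support of $a$ to finite sets that do not depend on $g$.
The second confines the values of $a$ to a finite subset of $\La$.
Hence there are finitely many such $g$.
\end{proof}

\begin{remark}
If $a$ is supported at a single point $x$, then $N(a,\id)=2\ell(x)$.
Thus $N$ detects a lamp that moves off to infinity while the $V$-component stays trivial, which is one of the main difficulties pointed out in \cite{Brothier23}.
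The finiteness of $N$ does rely on the lamps being finitely supported.
The argument therefore says nothing about Brothier's question on the groups $C(\mathfrak C,\Ga)\rtimes V$, where the lamps are locally constant maps on the Cantor space $\mathfrak C$.
\end{remark}

\section{Haagerup property for twisted wreath products}\label{sec:twisted}

Fix a discrete group $\Ga$ and $\theta\in\Aut(\Ga)$.
Let $\La:=\Ga\rtimes_\theta\Z$, and write $t$ for the generator of $\Z$, so that $t\ga t^{-1}=\theta(\ga)$ for $\ga\in\Ga$.

\begin{proposition}\label{prop:untwist}
The group $\Ga\wr^\theta_XV_{k,r}$ embeds in $\La\wr_XV_{k,r}$.
\end{proposition}

\begin{proof}
For $g=(a,v)$ define $a_g:X\to\La$ by
$$a_g(vx):=t^{\ell(vx)}\,a(vx)\,t^{\de_v(x)-\ell(x)}.$$
If $v\circ f_I=f_J$ and $x\in I^\circ$, then \eqref{eq:ell} gives $\ell(x)-\ell(vx)=d(I)-d(J)=\de_v(x)$.
Finitely many such sets $I^\circ$ cover $X$ up to a finite set, and $a$ is finitely supported.
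Hence $a_g$ is finitely supported.

If $h=(b,w)$, then
\begin{align*}
a_g(vwx)\,a_h(wx)&=t^{\ell(vwx)}\,a(vwx)\,t^{\de_v(wx)}\,b(wx)\,t^{\de_w(x)-\ell(x)}\\
&=t^{\ell(vwx)}\,a(vwx)\,\theta^{\de_v(wx)}(b(wx))\,t^{\de_{vw}(x)-\ell(x)}=a_{gh}(vwx).
\end{align*}
So $g\mapsto(a_g,v)$ is a morphism into $\La\wr_XV_{k,r}$.
It is injective because $a_g$ and $v$ determine $a$.
\end{proof}

\begin{lemma}\label{lem:Z}
If $\Ga$ has the Haagerup property, then so does $\La$.
\end{lemma}

\begin{proof}
Let $\phi$ be a normalised positive definite function on $\Ga$ vanishing at infinity, and extend it by zero to $\La$. For $n\geq1$ put
$$\psi(\la):=\frac1n\sum_{i,j=1}^n\phi(t^{-i}\la t^j).$$
Since $\psi(\la^{-1}\mu)=\frac1n\sum_{i,j}\phi\big((\la t^i)^{-1}(\mu t^j)\big)$, the function $\psi$ is positive definite.
It vanishes at infinity, as each of its $n^2$ terms does.
If $\ga\in\Ga$ and $|m|\leq n$, then $t^{-i}\ga t^mt^j$ lies in $\Ga$ for exactly $n-|m|$ pairs $(i,j)$, namely those with $i=j+m$.
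So $\psi(\ga t^m)\to1-|m|/n$ as $\phi\to1$ pointwise on $\Ga$.
Choosing first $n$ and then $\phi$ makes $\psi$ arbitrarily close to $1$ on any given finite set.
\end{proof}

\begin{theorem}\label{theo:twisted}
If $\Ga$ has the Haagerup property, then so does $\Ga\wr^\theta_XV_{k,r}$ for all $\theta\in\Aut(\Ga)$, $k\geq2$ and $r\geq1$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:untwist} it is a subgroup of $\La\wr_XV_{k,r}$, which has the Haagerup property by Lemma \ref{lem:Z} and Theorem \ref{theo:untwisted}.
\end{proof}

Taking $k=2$ and $r=1$ proves Theorem \ref{THA}.

\section{Generalisation to groupoids}\label{sec:groupoid}

{\bf The category.}
Let $\theta:\Ga\to\Ga$ be an injective morphism.
We recall the monoidal category $\cC=\cC(k,\theta,\Ga)$ of \cite{Brothier23}.
Its objects are the positive integers.
A morphism from $r$ to $n$ is written uniquely as $g\circ\sigma\circ f$, where $f$ is a $k$-ary forest with $r$ roots and $n$ leaves, $\sigma$ is a permutation of the leaves, and $g\in\Ga^n$ is a list of labels.
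Forests are composed by stacking, permutations act by reordering trees and labels, and
\begin{equation}\label{eq:rule}
Y_k\circ\ga=(\theta(\ga),e,\dots,e)\circ Y_k\quad\text{for }\ga\in\Ga,
\end{equation}
where $Y_k$ is the tree with $k$ leaves.
Labels and permutations are invertible, and two forests with the same roots have a common refinement.
Hence every morphism of the universal groupoid $\cG$ of $\cC$ has the form $p^{-1}q$ with $p,q$ in $\cC$.

{\bf Haagerup property.}
A function $\varphi$ on the morphisms of $\cG$ is positive definite if $(\varphi(g_i^{-1}g_j))_{i,j}$ is positive semidefinite for every finite family $(g_i)$ with a common target.
The Haagerup property for $\cG$ then has the same definition as for groups, with vanishing at infinity understood on the set of all morphisms.

\begin{proof}[Proof of Theorem \ref{THB}]
Following \cite{Brothier23}, let $\widehat\Ga$ be the direct limit of $\Ga\xrightarrow{\theta}\Ga\xrightarrow{\theta}\cdots$.
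It contains $\Ga$, the map $\theta$ extends to an automorphism of it, and it is the increasing union of the subgroups $\theta^{-n}(\Ga)\simeq\Ga$.
Extending positive definite functions by zero shows that $\widehat\Ga$ has the Haagerup property.
Write $X_r:=\Z[1/k]\cap[0,r)$.

{\bf Claim:} the isotropy group $\cG(r,r)$ embeds in $\widehat\Ga\wr^\theta_{X_r}V_{k,r}$.

Let $p=g\circ\sigma\circ f$ be a morphism of $\cC$ from $r$ to $n$.
The leaves of $f$ define a partition of $[0,r)$ into standard intervals $I_1,\dots,I_n$.
Let $v:[0,r)\to[0,n)$ map each $I_i$ affinely onto $[\sigma(i)-1,\sigma(i))$.
Let $a:X_n\to\Ga$ take the value $g_j$ at $j-1$ for $1\leq j\leq n$, and the value $e$ elsewhere.
Define a bijection $P(p):X_r\times\widehat\Ga\to X_n\times\widehat\Ga$ by
\begin{equation}\label{eq:P}
(x,\ga)\mapsto\big(vx,\ a(vx)\,\theta^{\log_kv'(x)}(\ga)\big).
\end{equation}
The map $P$ respects the stacking of forests, the multiplication of labels and the action of permutations.
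It respects \eqref{eq:rule} because $P(Y_k)(x,\ga)=(kx,\theta(\ga))$.
So $P$ is a functor, and it extends to $\cG$ since its values are bijections.

The bijection $P(p)$ determines $p$: the preimages under $v$ of the intervals $[j-1,j)$ give $f$ and $\sigma$, and the images of the points $(x,e)$ give the labels.
Hence $P(p^{-1}q)=\id$ forces $p=q$, and $P$ is injective on $\cG(r,r)$.
If $p^{-1}q\in\cG(r,r)$, then $P(p^{-1}q)$ again has the form \eqref{eq:P}, now with $v\in V_{k,r}$ and $a\in\oplus_{X_r}\widehat\Ga$.
As \eqref{eq:P} defines a faithful action of $\widehat\Ga\wr^\theta_{X_r}V_{k,r}$ on $X_r\times\widehat\Ga$, the claim follows.

By Theorem \ref{theo:twisted}, every isotropy group of $\cG$ has the Haagerup property.
In each connected component of $\cG$ choose a base object $o$, a positive definite function $\phi_o$ on $\cG(o,o)$ vanishing at infinity, and a morphism $\tau_r:o\to r$ for each object $r$ of the component.
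Given $m\geq1$ and a morphism $g:r\to s$ in the component of $o$, put
$$\varphi(g):=\begin{cases}\phi_o(\tau_s^{-1}g\tau_r)&\text{if }r,s\leq m,\\ 0&\text{otherwise.}\end{cases}$$
The map $g\mapsto\tau_s^{-1}g\tau_r$ is multiplicative, so each matrix $(\varphi(g_i^{-1}g_j))_{i,j}$ is a positive semidefinite matrix bordered by zeros.
This map is also injective on each of the finitely many sets $\cG(r,s)$ with $r,s\leq m$, so $\varphi$ vanishes at infinity.
Finally, $\varphi\to1$ pointwise as $m\to\infty$ and each $\phi_o\to1$.
\end{proof}

\begin{thebibliography}{WWZZ24}

\bibitem[Bro20]{Brothier20}
A.~Brothier, \emph{Classification of Thompson related groups arising from Jones technology I}, arXiv:2010.03765.

\bibitem[Bro23]{Brothier23}
A.~Brothier, \emph{Haagerup property for wreath products constructed with Thompson's groups}, Groups Geom. Dyn. \textbf{17} (2023), 671--718; arXiv:1906.03789.

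\bibitem[CFP96]{CFP96}
J.~W. Cannon, W.~J. Floyd and W.~R. Parry, \emph{Introductory notes on Richard Thompson's groups}, Enseign. Math. \textbf{42} (1996), 215--256.

\bibitem[CCJ$^+$01]{CCJJV01}
P.-A. Cherix, M.~Cowling, P.~Jolissaint, P.~Julg and A.~Valette, \emph{Groups with the Haagerup property}, Progress in Mathematics 197, Birkh\"auser, 2001.

\bibitem[CI11]{ChifanIoana11}
I.~Chifan and A.~Ioana, \emph{On relative property (T) and Haagerup's property}, Trans. Amer. Math. Soc. \textbf{363} (2011), 6407--6420.

\bibitem[CSV08]{CSV08}
Y.~de Cornulier, Y.~Stalder and A.~Valette, \emph{Proper actions of lamplighter groups associated with free groups}, C. R. Acad. Sci. Paris, Ser. I \textbf{346} (2008), 173--176.

\bibitem[CSV12]{CSV12}
Y.~Cornulier, Y.~Stalder and A.~Valette, \emph{Proper actions of wreath products and generalizations}, Trans. Amer. Math. Soc. \textbf{364} (2012), 3159--3184.

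\bibitem[Far03]{Farley03}
D.~S. Farley, \emph{Proper isometric actions of Thompson's groups on Hilbert space}, Int. Math. Res. Not. (2003), no.~45, 2409--2414.

\bibitem[Gen17]{Genevois17}
A.~Genevois, \emph{Embeddings into Thompson's groups from quasi-median geometry}, arXiv:1709.03888.

\bibitem[Hig74]{Higman74}
G.~Higman, \emph{Finitely presented infinite simple groups}, Notes on Pure Mathematics 8, Australian National University, 1974.

\bibitem[Hug09]{Hughes09}
B.~Hughes, \emph{Local similarities and the Haagerup property}, with an appendix by D.~S. Farley, Groups Geom. Dyn. \textbf{3} (2009), 299--315.

\bibitem[WWZZ24]{WWZZ24}
F.~Wu, X.~Wu, M.~Zhao and Z.~Zhou, \emph{Embedding groups into boundedly acyclic groups}, arXiv:2407.07703.

\end{thebibliography}

\end{document}
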